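\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathop{\mathrm{Re}}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The smallest even higher Mahler measures of reciprocal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lal\'in and Sinha gave the lower bound $(\pi^2/12)^h$ for the $2h$-higher Mahler measure of a reciprocal integer polynomial that is not a monomial. In this note we determine the exact minimum for every $h\geq 3$. It is isolated, and up to trivial changes it is attained only by $x^2+3x+1$. We also improve the bound for $h=2$.
\end{abstract}

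\section{Introduction}

\begin{defn}
Let $P(x)\in\C[x]$ be nonzero and let $k\geq 1$ be an integer. The $k$-higher Mahler measure of $P$ is
\[m_k(P):=\frac{1}{2\pi}\int_0^{2\pi}\log^k|P(e^{i\theta})|\,d\theta.\]
We call $P$ reciprocal if $P(x)=\pm x^dP(x^{-1})$ for some integer $d$, and we write $\|P\|^2$ for the sum of the squared moduli of its coefficients.
\end{defn}

The case $k=1$ is the logarithmic Mahler measure, and Lehmer \cite{Le} asked whether its positive values on $\Z[x]$ stay away from $0$. They do for non-reciprocal polynomials, by work of Breusch \cite{Br} and Smyth \cite{Sm}, so the difficulty of that question lies in the reciprocal case.

The measures with $k>1$ were introduced by Kurokawa, Lal\'in and Ochiai \cite{KLO}, and Lal\'in and Sinha \cite{LS} took up Lehmer's question for them. Their main theorem \cite[Theorem 4]{LS} states that if $P\in\Z[x]$ is reciprocal and not a monomial, then
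\begin{equation}\label{eq:LS}
m_{2h}(P)\geq\left(\frac{\pi^2}{12}\right)^h\qquad (h\geq 1).
\end{equation}
Their bound $(\pi^2/48)^h$ for non-reciprocal $P$ follows from this, because replacing $P(x)$ by $x^{\deg P}P(x)P(x^{-1})$ multiplies $m_{2h}$ by $4^h$. Any improvement of \eqref{eq:LS} carries over in the same way, and we concentrate on the reciprocal case.

Equality holds in \eqref{eq:LS} for $h=1$ and $P=x-1$. For larger $h$, zeros on the unit circle become expensive. Biswas and Monico \cite{BM} computed the limit of $|m_k(P)|/k!$ for a fixed $P$ in terms of these zeros, but their result is not uniform in $P$. Sharp bounds for some related integrals, such as that of $\log^+|P|$, are due to Dubickas and Pritsker \cite{DP}; there the extremal polynomials are binomials.

We prove the following.

\begin{thm}\label{main}
Let $h\geq 3$, and let $P(x)\in\Z[x]$ be nonzero, reciprocal and not a monomial. Then
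\[m_{2h}(P)\geq m_{2h}(x^2+3x+1)=\frac1\pi\int_0^\pi\log^{2h}(3+2\cos\theta)\,d\theta,\]
with equality if and only if $P(x)=\pm x^j(x^{2n}\pm3x^n+1)$ for some $j\geq0$ and $n\geq 1$. For every other such $P$,
\[m_{2h}(P)\geq 0.31\,(\log 5)^{2h},\]
whereas $m_{2h}(x^2+3x+1)<0.305\,(\log 5)^{2h}$.
\end{thm}

For $h=3$ the minimum is $5.293\dots$, while \eqref{eq:LS} gives $0.556\dots$. By Laplace's method the minimum is asymptotic to $(\log5)^{2h}\sqrt{5\log 5/(8\pi h)}$ as $h\to\infty$. Thus the base $\pi^2/12=0.822\dots$ is replaced by the optimal base $\log^25=2.590\dots$.

Theorem \ref{main} is false for $h=1$, since $m_2(x^2+3x+1)=1.229\dots>m_2(x-1)$. We expect the same polynomial to be extremal for $h=2$, but we have not proved this. In that case we obtain the following, to be compared with $(\pi^2/12)^2=0.676\dots$.

\begin{thm}\label{four}
If $P(x)\in\Z[x]$ is nonzero, reciprocal and not a monomial, then $m_4(P)>1$. Moreover, every $P(x)\in\Z[x]$ with $\|P\|^2\geq 14$ satisfies
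\[m_4(P)>2.5>m_4(x^2+3x+1)=2.429\dots.\]
\end{thm}

Both proofs begin with a reduction to polynomials with few terms, which does not require reciprocity.

\begin{thm}\label{coeff}
For every nonzero $P(x)\in\Z[x]$ and every $h\geq 2$,
\[m_{2h}(P)\geq\left(\tfrac12\log\min\left\{\|P\|^2,\,2^{2h-1}\right\}\right)^{2h}.\]
\end{thm}

On the unit circle a reciprocal polynomial becomes a real trigonometric polynomial $T$. The two highest frequencies of $T$ force $T^2$ to oscillate at a frequency $N$ larger than the degree of $T$. On the other hand, $|T|$ can oscillate at that frequency only through the sign changes of $T$. Hence either $|T|$ is widely spread or $T$ is often close to $0$, and in both cases $m_{2h}$ is large.

Theorem \ref{coeff} is proved in Section \ref{sec:coeff}. Section \ref{sec:sign} makes the alternative above quantitative, and Section \ref{sec:sharp} deduces Theorems \ref{main} and \ref{four}. Section \ref{sec:limit} extends Theorem \ref{main} to several variables. Section \ref{sec:disc} discusses the cases $h=1$ and $h=2$, including a gap in the published proof of \eqref{eq:LS}. We make no use of \eqref{eq:LS}.

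Throughout, $p=2h$ and $L=\log5$. We write $y_+=\max\{y,0\}$, $\int g=\frac1{2\pi}\int_0^{2\pi}g(\theta)\,d\theta$ and $\hat g(\xi)=\int g(\theta)e^{-i\xi\theta}$.

\section{A lower bound in terms of the coefficients}\label{sec:coeff}

Parseval's identity does not directly bound $m_p(P)$, since most of $\int|P|^2$ may come from a tiny set. We therefore replace $t^2$ by a function of logarithmic growth,
\[\psi_k(t)=\min\{t,k\}^2+2k^2\log^+(t/k).\]
The next lemma uses an analytic damping factor, an idea that we take from the proof of Littlewood's conjecture by McGehee, Pigno and Smith \cite{MPS}.

\begin{lem}\label{parseval}
If $P(x)\in\Z[x]$ and $k$ is an integer with $1\leq k\leq\|P\|^2$, then $\int\psi_k(|P(e^{i\theta})|)\geq k$.
\end{lem}

\begin{proof}
Order the terms of $P$ by increasing degree, and let $A$ be the shortest initial sum with $\|A\|^2\geq k$. The coefficients are integers, so $A$ has at most $k$ nonzero terms. Divide $P$ and $A$ by $\|A\|/\sqrt k\geq1$. Since $\psi_k$ is increasing, it suffices to treat the rescaled $P$. Now $\|A\|^2=k$, and $|A|\leq k$ on the circle by Cauchy--Schwarz.

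Let $w$ be the outer function in the unit disk with $|w|=\min\{1,k/|P|\}$ on the circle and $w(0)>0$. Then $w(0)=e^{-I}$, where $I=\int\log^+(|P|/k)$. The function $(P-A)\overline Aw$ has only positive frequencies, and $\re(1-w)\geq0$. Hence
\[\re\int Pw\overline A=\re\int|A|^2w\geq k-k^2(1-w(0))\geq k-k^2I.\]
We also have
\[2\re\int Pw\overline A\leq\int|Pw|^2+\int|A|^2=\int\min\{|P|,k\}^2+k.\]
The two inequalities together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
Put $k=\min\{\|P\|^2,2^{p-1}\}$ and $l=\frac12\log k$. By Lemma \ref{parseval} it is enough to show that
\begin{equation}\label{eq:tangent}
(\log^+t)^p\geq l^p+\frac{p\,l^{p-1}}{2k}\,(\psi_k(t)-k)\qquad(t\geq0).
\end{equation}
Suppose that $t\leq k$. As a function of $y=t^2$, the left side is convex for $y\leq e^{p-1}$ and concave afterwards, and the right side is its tangent line at $y=k<e^{p-1}$. So we only need to check $t=k$, where \eqref{eq:tangent} follows from
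\[(2^p-1)\log k\geq p(k-1).\]
This holds for $k=1$. It holds for $k=2^{p-1}$, because $2(p-1)\log2\geq p$ when $p\geq4$. By concavity it holds in between.

For $t\geq k$, differentiate \eqref{eq:tangent} with respect to $\log t$. The left side has derivative at least $p(2l)^{p-1}$, and the right side has derivative $kp\,l^{p-1}$, which is no larger.
\end{proof}

\section{Sign changes of reciprocal polynomials}\label{sec:sign}

Let $P(x)=\pm x^dP(x^{-1})$ be a nonzero integer polynomial that is not a monomial. Then $e^{-id\theta}P(e^{2i\theta})$ is real or purely imaginary. After dividing by $i$ in the second case, we obtain
\begin{equation}\label{eq:T}
T(\theta)=c+2\sum_{j=1}^R\cos(k_j\theta+\phi_j),\qquad k_1\geq\dots\geq k_R\geq1,
\end{equation}
with $c,k_j\in\Z$ and $m_p(P)=\int\log^p|T|$. Each frequency is repeated according to the absolute value of its coefficient, and equal frequencies have equal phases. With $V=\|P\|^2=\int T^2$ we have
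\begin{equation}\label{eq:basic}
|T|\leq|c|+2R\leq V,\qquad |T'|\leq\Lambda:=2\sum_{j=1}^Rk_j.
\end{equation}
Let $\mu(t)$ be the normalized measure of $\{\theta:|T(\theta)|<t\}$, and put
\[\gamma=\inf_{0<t\leq1/5}\frac{\mu(t)}t.\]
The aim of this section is the following inequality.

\begin{prop}\label{spread}
Suppose that $R\geq2$, so that $V\geq 4$. Let
\[K=\max\{2R^2,\,12R-7\},\qquad U=\sqrt{V-4+\tfrac1{75}}.\]
For $a\geq0$, $b\in\R$ and $0<\beta\leq\pi$,
\[\int\left((|T|-a)^2-b\right)_+\geq\frac\beta\pi\left((U-a)^2+\frac{299}{75}-b\right)+\frac4\pi\sin\beta-4aK\gamma.\]
\end{prop}

For the rest of the section we assume that $R\geq 2$ and set $N=k_1+k_2$. We consider $f=T-\ell$, where $\ell\in\R$. By a \emph{node} we mean a point where $\cos(k_1\theta+\phi_1)=\pm1$. After excluding finitely many $\ell$, we may assume that all real zeros of $f$ are simple and that none is a node. Let $Z=Z(\ell)$ be the number of zeros in a period, and let $\sigma=\operatorname{sign}f$. Integration by parts gives
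\begin{equation}\label{eq:sigma}
\hat\sigma(\eta)=\frac1{\pi i\eta}\sum_{f(\vartheta)=0}\epsilon(\vartheta)e^{-i\eta\vartheta}\qquad(\eta\neq0),
\end{equation}
where $\epsilon(\vartheta)=\operatorname{sign}f'(\vartheta)$.

The resulting bound $|\hat\sigma(k_2)|\leq Z/(\pi k_2)$ is too weak when $k_2$ is much smaller than $k_1$. In that case the zeros come in clusters, and there is cancellation within each cluster.

\begin{lem}\label{cluster}
If $k_2<k_1$, then $|\hat\sigma(k_2)|\leq\dfrac{3(R-1)}{2k_1}\,Z$.
\end{lem}

\begin{proof}
Write $f=2\cos(k_1\theta+\phi_1)+C(\theta)$, so that $|C'|\leq2(R-1)k_2$. Every zero of $f$ lies in the open set $\{|C|<2\}$. Let $J$ be a component of this set, and let $z$ be the number of zeros in $J$.

At a node in $J$, the function $f$ has the sign of the cosine. So $f$ vanishes between any two consecutive nodes in $J$. The nodes are spaced $\pi/k_1$ apart, and we draw two conclusions: consecutive zeros in $J$ are less than $2\pi/k_1$ apart, and $J$ has length at most $(z+2)\pi/k_1$.

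Group the zeros in $J$ into consecutive pairs. The two signs $\epsilon$ in a pair are opposite, so each pair contributes at most $2/k_1$ in modulus to \eqref{eq:sigma} with $\eta=k_2$. If $z$ is even, which includes the case where $J$ is the whole circle, then $J$ contributes at most $z/k_1$.

Suppose that $z$ is odd. Then $f$ has opposite signs at the ends of $J$. At these points $|C|=2$ and $f$ has the sign of $C$, so $C$ varies by $4$ along $J$. Therefore
\[\frac{2}{(R-1)k_2}\leq\frac{(z+2)\pi}{k_1}.\]
The unpaired zero contributes $1/(\pi k_2)$, and the total from $J$ is at most
\[\frac{z-1}{k_1}+\frac{(R-1)(z+2)}{2k_1}\leq\frac{3(R-1)}{2k_1}\,z.\]
It remains to sum over the components.
\end{proof}

\begin{lem}\label{fourier}
Let $g=|T-\ell|$ and $S(\ell)=\sum_{\nu\geq1}|\hat g(\nu N)|$. Then $S(\ell)\leq\dfrac{K}{\pi\Lambda}Z(\ell)$.
\end{lem}

\begin{proof}
We have $g=f\sigma$, and $f$ has degree $k_1<N$. Using \eqref{eq:sigma} and $f(\vartheta)=0$, we get
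\begin{equation}\label{eq:ghat}
\hat g(\nu N)=\frac1{\pi i}\sum_{f(\vartheta)=0}\epsilon(\vartheta)e^{-i\nu N\vartheta}\sum_{|\xi|\leq k_1}\hat f(\xi)e^{i\xi\vartheta}\left(\frac1{\nu N-\xi}-\frac1{\nu N}\right).
\end{equation}
The term $\xi=0$ vanishes. The absolute values of the brackets for $\xi=k$ and $\xi=-k$ add up to $2k/(\nu^2N^2-k^2)$. With $x_j=k_j/N$ it follows that
\[S(\ell)\leq\frac Z{\pi N}\sum_{j=1}^RG(x_j),\qquad G(x)=\sum_{\nu\geq1}\frac{2x}{\nu^2-x^2}=\frac1x-\pi\cot\pi x.\]
Put $x=x_2\leq\frac12$ and $q=R-2$. Since $x_1=1-x$, we have $G(x_1)+G(x_2)=\frac1x+\frac1{1-x}$. Since $G(y)/y$ is increasing and $G(\frac12)=2$, we have $G(x_j)\leq4x$ for $j\geq3$. Also $\Lambda\leq2N(1+qx)$. Thus
\begin{equation}\label{eq:Phi}
\pi\Lambda S(\ell)\leq2\Phi(x)Z,\qquad\Phi(x)=(1+qx)\left(\frac1x+\frac1{1-x}+4qx\right).
\end{equation}

Let $x_0=1/(5q+6)$, and suppose that $x<x_0$. Then $k_2<k_1$ and $|\hat f(k_1)|=1$. The part of \eqref{eq:ghat} with $\nu=1$ and $\xi=k_1$ equals $\frac{k_1}N\hat f(k_1)\hat\sigma(k_2)$. Above, we bounded it by $\frac Z{\pi N}\left(\frac1x-1\right)$. Lemma \ref{cluster} bounds it instead by
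\[\frac Z{\pi N}\cdot\frac{3\pi(q+1)}2\leq\frac Z{\pi N}\left(\frac1{x_0}-1\right).\]
So the term $1/x$ in \eqref{eq:Phi} may be replaced by $1/x_0$. The new expression increases with $x$, and is therefore at most $\Phi(x_0)$.

Consequently we only need to bound $\Phi$ on $[x_0,\frac12]$. There
\[\Phi(x)=\frac1x+\frac{q+1}{1-x}+4qx+4q^2x^2\]
is convex. Its values at the endpoints are $\Phi(\frac12)=R^2$ and
\[\Phi(x_0)\leq(5q+6)+\left(q+\tfrac65\right)+\tfrac45+\tfrac4{25}<6R-\tfrac72.\]
Both are at most $K/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spread}]
If $k_1>k_2$, then $|\widehat{T^2}(N)|=2|\hat T(k_1)\hat T(k_2)|\geq2$. If $k_1=k_2$, then $|\widehat{T^2}(N)|=|\hat T(k_1)|^2\geq4$. Translating $\theta$, we may assume that $w=\widehat{T^2}(N)$ is real and $w\geq2$.

We now use the classical device of averaging over roots of unity. For a periodic Lipschitz function $g$, let
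\[\langle g\rangle_\alpha=\frac1N\sum_{j=0}^{N-1}g\left(\frac{\alpha+2\pi j}N\right)=\sum_{\nu\in\Z}\hat g(\nu N)e^{i\nu\alpha}.\]
Since $T^2$ has degree less than $2N$, we have $\langle T^2\rangle_\alpha=V+2w\cos\alpha$. Choose $\alpha_0$ with $\langle T^2\rangle_{\alpha_0}=V-4$.

Let $\Omega$ be the set of $\theta$ for which $N\theta\in[-\beta,\beta]$ modulo $2\pi$. It has normalized measure $\beta/\pi$, and $\int_\Omega g=\frac1{2\pi}\int_{-\beta}^\beta\langle g\rangle_\alpha\,d\alpha$. In particular,
\begin{equation}\label{eq:L2}
\int_\Omega T^2\geq\frac\beta\pi V+\frac4\pi\sin\beta.
\end{equation}
For $g=|T-\ell|$ we obtain
\begin{equation}\label{eq:compare}
\int_\Omega g-\frac\beta\pi\langle g\rangle_{\alpha_0}=\sum_{\nu\neq0}\hat g(\nu N)\left(\frac{\sin\nu\beta}{\pi\nu}-\frac\beta\pi e^{i\nu\alpha_0}\right)\leq2S(\ell),
\end{equation}
because $|\sin\nu\beta|\leq|\nu|\sin\beta$ and $\beta+\sin\beta\leq\pi$.

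Fix $0<t\leq\frac15$ and average \eqref{eq:compare} over $\ell\in(-t,t)$. The average of $|T-\ell|$ is at least $|T|$. By Cauchy--Schwarz, the average of $\langle|T-\ell|\rangle_{\alpha_0}$ is at most $\sqrt{V-4+t^2/3}\leq U$. Changing variables on the intervals where $T$ is monotone gives
\[\frac1{2t}\int_{-t}^tZ(\ell)\,d\ell=\frac1{2t}\int_{\{|T|<t\}}|T'(\theta)|\,d\theta\leq\pi\Lambda\frac{\mu(t)}t.\]
By Lemma \ref{fourier}, the average of $S(\ell)$ is thus at most $K\mu(t)/t$. Taking the infimum over $t$, we find that
\begin{equation}\label{eq:L1}
\int_\Omega|T|\leq\frac\beta\pi U+2K\gamma.
\end{equation}
The integral in the proposition is at least $\int_\Omega(T^2-2a|T|+a^2-b)$. We conclude by \eqref{eq:L2}, \eqref{eq:L1} and $V=U^2+\frac{299}{75}$.
\end{proof}

\section{A sharp lower bound for $2h$-Mahler measures}\label{sec:sharp}

We keep the notation of Section \ref{sec:sign}. The loss $4aK\gamma$ in Proposition \ref{spread} will be recovered from the singularity of $F(t)=\log^pt$ at $t=0$. Let
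\[c_p=p\int_0^{1/5}\log^{p-1}(1/t)\,dt=\frac{p!}5\sum_{j=0}^{p-1}\frac{L^j}{j!}.\]
Then $c_4>22$, and $c_p>0.99\,p!$ for $p\geq6$.

\begin{lem}\label{criterion}
Suppose that $R\geq2$. Let $\Theta(t)=\lambda((t-a)^2-b)$ with $\lambda>0$ and $a\geq\frac15$, and assume that
\begin{enumerate}
\item $\Theta(0)\leq L^p$ and $4\lambda aK\leq c_p$,
\item $\Theta(t)\leq F(t)$ for $\frac15\leq t\leq V$.
\end{enumerate}
Then, for $0<\beta\leq\pi$,
\[m_p(P)\geq B:=\lambda\left(\frac\beta\pi\left((U-a)^2+\frac{299}{75}-b\right)+\frac4\pi\sin\beta\right).\]
\end{lem}

\begin{proof}
Let $F_0(t)=F(t)-L^p$ for $t<\frac15$, and $F_0(t)=0$ otherwise. As $\Theta$ decreases on $[0,\frac15]$, the hypotheses give $F\geq\Theta_++F_0$ on $(0,V]$. Moreover,
\[\int F_0(|T|)=p\int_0^{1/5}\frac{\mu(t)}t\log^{p-1}(1/t)\,dt\geq c_p\gamma.\]
By \eqref{eq:basic} and Proposition \ref{spread}, $m_p(P)\geq B+(c_p-4\lambda aK)\gamma\geq B$.
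\end{proof}

\begin{prop}\label{few}
Suppose that $R\geq2$. If $V\leq7$, then $m_4(P)>1$. If $V\leq24$ and $p\geq6$, then $m_p(P)\geq0.31L^p$.
\end{prop}

\begin{proof}
We apply Lemma \ref{criterion} with the parameters below. The bounds for $K$ come from $R\leq V/2$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
row & $p$ & $V$ & $K\leq$ & $\lambda$ & $a$ & $b$ & $\beta$ & $4\lambda aK\leq$ & $B\geq$\\
\hline
1 & $4$ & $4$--$5$ & $17$ & $0.4$ & $0.8$ & $1.25$ & $2\pi/3$ & $21.8$ & $1.17$\\
2 & $4$ & $6$--$7$ & $29$ & $0.34$ & $0.55$ & $1.8$ & $2\pi/3$ & $21.7$ & $1.04$\\
3 & $6$ & $4$--$9$ & $41$ & $2.23$ & $1.9$ & $2.01$ & $2\pi/3$ & $695$ & $5.39$\\
4 & $6$ & $10$--$13$ & $72$ & $1.53$ & $1.6$ & $1.18$ & $\pi$ & $706$ & $5.40$\\
5 & $6$ & $14$--$24$ & $288$ & $1$ & $0.5$ & $5.3$ & $\pi$ & $576$ & $5.78$\\
6 & $8$ & $4$--$24$ & $288$ & $9$ & $2.2$ & $3.3$ & $\pi/2$ & $22810$ & $14.5$\\
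7 & $10$ & $4$--$24$ & $288$ & $36$ & $2.4$ & $4.3$ & $\pi/2$ & $99533$ & $40.1$\\
8 & $\geq12$ & $4$--$24$ & $288$ & $0.61L^p$ & $2.6$ & $5.76$ & $\pi/3$ & $1828L^p$ & $0.312L^p$\\
\hline
\end{tabular}
\end{center}

For the last column we used the smallest allowed $V$ in rows 2, 4 and 5, where $U>a$, and we discarded $(U-a)^2$ in the other rows. These values suffice, since
\[0.31L^6<5.388,\qquad0.31L^8<13.96,\qquad0.31L^{10}<36.15.\]
The first hypothesis of Lemma \ref{criterion} is read off from the table. In row 8 we use $p!>10^6L^p$ for $p\geq12$.

We turn to the second hypothesis. In row 8 we have $\Theta\leq0$ on $[\frac15,5]$, and $F(t)/L^p$ increases with $p$ when $t\geq5$. So in that row it is enough to treat $p=12$. With $l=\log t$,
\[F'''(t)=p\,t^{-3}l^{p-3}\left(2l^2-3(p-1)l+(p-1)(p-2)\right).\]
This is negative on $(0,1)$. On $(1,24)$ it changes sign at most once, from positive to negative. Hence $D=F-\Theta$ has at most one local minimum in each of these two intervals. In every row, $D$ is positive at $t=1$ and at the largest allowed value of $V$, and $D\to\infty$ as $t\to0$. It remains to evaluate the local minima.

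The next table gives their approximate positions and lower bounds for their values. A dash means that $\Theta\leq0$ on $[\frac15,1]$, so that there is nothing to check on that interval.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
row & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
$t<1$ & -- & -- & $0.424$ & $0.464$ & -- & $0.348$ & $0.306$ & --\\
$D\geq$ & -- & -- & $0.02$ & $0.03$ & -- & $0.3$ & $2.3$ & --\\
\hline
$t>1$ & $2.97$ & $2.73$ & $5.83$ & $3.82$ & $3.77$ & $5.41$ & $5.52$ & $6.04$\\
$D\geq$ & $0.02$ & $0.01$ & $0.06$ & $0.06$ & $0.06$ & $2.9$ & $16$ & $0.08L^{12}$\\
\hline
\end{tabular}
\end{center}

All the values are positive, which completes the proof.
\end{proof}

Only the case $R=1$ is left.

\begin{lem}\label{one}
Suppose that $R=1$ and $p\geq4$. If $|c|=3$, then $P(x)=\pm x^j(x^{2n}\pm3x^n+1)$ and $m_p(P)=m_p(x^2+3x+1)$. Otherwise $m_p(P)\geq L^p/3$.
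\end{lem}

\begin{proof}
Here $T$ has the same distribution as $c+2\cos\theta$, and the case $|c|=3$ is clear. If $|c|\geq4$, then $|T|\geq5$ on at least a third of the circle. If $|c|\leq2$, then $c+2\cos\theta$ has a zero and its derivative is at most $2$ in modulus. So $\mu(t)\geq t/(2\pi)$ for $t\leq1$, and
\[m_p(P)\geq p\int_0^1\frac{\mu(t)}t\log^{p-1}(1/t)\,dt\geq\frac{p!}{2\pi}\geq\frac{L^p}3.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $m_6(x^2+3x+1)=5.293\ldots<0.305L^6$. Since $0\leq\log(3+2\cos\theta)\leq L$, it follows that $m_p(x^2+3x+1)<0.305L^p$ for all $p\geq6$. The polynomials $\pm x^j(x^{2n}\pm3x^n+1)$ all have this same measure.

Let $P$ be any other polynomial as in the statement. If $V\geq25$, then Theorem \ref{coeff} gives $m_p(P)\geq L^p$, as $2^{p-1}\geq25$. If $V\leq24$, then Proposition \ref{few} or Lemma \ref{one} gives $m_p(P)\geq0.31L^p$.
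\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
If $V\geq8$, then $m_4(P)\geq(\frac12\log8)^4>1.16$ by Theorem \ref{coeff}. If $V\leq7$, we apply Proposition \ref{few} or Lemma \ref{one}. This proves the first assertion.

For the second, consider $(\log^+t)^4-0.239\,\psi_{14}(t)+0.8$. On $[0,14]$ this is a convex and then concave function of $t^2$, and on $[14,\infty)$ it is a convex function of $\log t$. Its local minima lie near $t=2.44$ and $t=17.5$, where it exceeds $0.01$ and $0.1$ respectively. So it is positive for all $t\geq 0$, and Lemma \ref{parseval} gives
\[m_4(P)\geq0.239\cdot14-0.8>2.5.\qedhere\]
\end{proof}

\section{Limiting values and several variables}\label{sec:limit}

For a Laurent polynomial $P$ in $n$ variables, $m_k(P)$ is the mean of $\log^k|P|$ on the unit torus. We call $P$ reciprocal if $P(\mathbf x)=\pm\mathbf x^{\mathbf d}P(\mathbf x^{-1})$ for some $\mathbf d\in\Z^n$.

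For $\mathbf r\in\Z_{>0}^n$, let $P_{\mathbf r}(x)=P(x^{r_1},\dots,x^{r_n})$, and let $q(\mathbf r)$ be the least sup norm of a nonzero integer vector orthogonal to $\mathbf r$. Issa and Lal\'in \cite[Theorem 1.2]{IL} extended the Boyd--Lawton theorem by proving that $m_k(P_{\mathbf r})\to m_k(P)$ as $q(\mathbf r)\to\infty$. Because the minimum in Theorem \ref{main} is isolated, even the equality case survives this limit.

\begin{coro}
Let $h\geq3$, and let $P\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ be nonzero, reciprocal and not a monomial. If $P=\pm\mathbf x^{\mathbf u}(\mathbf x^{2\mathbf v}\pm3\mathbf x^{\mathbf v}+1)$ with $\mathbf v\neq0$, then $m_{2h}(P)=m_{2h}(x^2+3x+1)$. Otherwise $m_{2h}(P)\geq0.31(\log5)^{2h}$.
\end{coro}

\begin{proof}
The first assertion holds because $\mathbf x^{\mathbf v}$ is uniformly distributed on the circle. For the second we may assume that $n\geq2$ and that $P$ is a polynomial. When $q(\mathbf r)$ is large, $P_{\mathbf r}$ is reciprocal and has the same nonzero coefficients as $P$. If $P_{\mathbf r}$ were extremal in Theorem \ref{main}, then $P$ would have three terms, with coefficients $\varepsilon,\pm3,\varepsilon$, where $\varepsilon=\pm1$. Reciprocity would place the exponent of the term $\pm3$ midway between the other two, and $P$ would have the excluded form. Hence $m_{2h}(P_{\mathbf r})\geq0.31L^{2h}$, and we let $q(\mathbf r)\to\infty$.
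\end{proof}

\section{Discussion on the values of $m_2(P)$ and $m_4(P)$}\label{sec:disc}

We conjecture that $m_4(P)\geq m_4(x^2+3x+1)$ for every reciprocal $P\in\Z[x]$ that is not a monomial. By Theorem \ref{four}, a counterexample must have $\|P\|^2\leq13$, although its degree is not bounded. The method above does not settle this case, because $c_4$ is too small to pay for the sign changes. There is also little room. The polynomial $x^6+x^5+x^4-x^3+x^2+x+1$ has two zeros on the circle, and numerically its measure $m_4$ is only about $2.7$.

For $h=1$, the proof of \eqref{eq:LS} in \cite[Theorem 12]{LS} uses the integrality of the coefficients only to reduce to monic polynomials. It would therefore apply to every nonconstant monic reciprocal polynomial with real coefficients. However, for
\[Q(x)=\left(x^2-\sqrt2\,x+1\right)\left(x+\tfrac23\right)\left(x+\tfrac32\right),\]
Parseval's identity applied to $\log|Q|$ gives
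\[m_2(Q)=\log^2\tfrac32+2\sum_{k\geq1}\frac{\left(\cos(k\pi/4)+(-2/3)^k\right)^2}{k^2}=0.789\ldots<\frac{\pi^2}{12}.\]
So that proof has a gap, in the passage from roots on the unit circle to general roots. The bound for products of cyclotomic polynomials is not affected. The cases $h\geq2$ of \eqref{eq:LS} were deduced in \cite{LS} from the case $h=1$, and they now follow from Theorems \ref{main} and \ref{four}.

We know of no integer polynomial that violates \eqref{eq:LS} for $h=1$. The closest non-cyclotomic example that we have found is $m_2(x^4+x^3-x^2+x+1)=0.850\dots$. The polynomial $Q$ shows that a proof for $h=1$ must use the integrality of more than the extreme coefficients.

\end{document}
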